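\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{A proof of Li's conjecture on the multicolour Ramsey number of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $\ell \ge 2$, we bound the $k$-colour Ramsey number of the cycle of length $2\ell+1$ by $e^{-\Omega(k/\log k)} \cdot (k!)^{1/\ell}$. This confirms a conjecture of Li from 2009 and improves the best previous bound by a factor of more than $(2\ell-1)^k$.
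\end{abstract}

\section{Introduction}

For a graph $H$, let $R_k(H)$ be the least $n$ for which a monochromatic copy of $H$ is unavoidable when the edges of $K_n$ are coloured with $k$ colours. The case of the triangle goes back to Schur \cite{S16}, whose argument gives $R_k(C_3) = \cO(k!)$. This is still the best upper bound up to a constant factor. The known lower bounds were only exponential until 2026, when a construction of OpenAI showed that $R_k(C_3)$ grows superexponentially (see the account in \cite{St26b}).

The study of longer odd cycles began with Bondy and Erd\H{o}s \cite{BE73} and Erd\H{o}s and Graham \cite{EG73}, who proved that
\[
    \ell \cdot 2^k + 1 \le R_k(C_{2\ell+1}) \le 2\ell \cdot (k+2)!.
\]
By a theorem of Jenssen and Skokan \cite{JS21}, the lower bound is the truth once $\ell$ is large in terms of $k$. For fixed $\ell$, Day and Johnson \cite{DJ17} improved it by an exponential factor, and Steiner \cite{St26a} recently showed that $R_k(C_{2\ell+1})$ is superexponential in $k$.

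Regarding upper bounds for fixed $\ell$, Li \cite{Li09} conjectured that
\[
    R_k(C_{2\ell+1}) = o\big((k!)^{1/\ell}\big) \qquad \text{as } k \to \infty.
\]
Bounds of the form $C^k \cdot \sqrt{k!}$ were obtained by Li \cite{Li09} for $\ell = 2$ and by Lin and Chen \cite{LC19} for all $\ell \ge 2$. The conjectured exponent was first reached by Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om \cite{ACJMR26}, who settled a weaker conjecture of Fox by proving that $R_k(C_{2\ell+1}) \le (4\ell-2)^k \cdot k^{k/\ell} + 1$. Miyazaki, Mulrenin, Pohoata, and Zheng \cite{MMPZ26} replaced $k^{k/\ell}$ by $(k!)^{1/\ell}$, and Huang, Yang, and Chen \cite{HYC26} then showed for every fixed $\ell \ge 2$ that
\[
    R_k(C_{2\ell+1}) \le (2\ell-1)^k \cdot (k!)^{1/\ell} \cdot \exp\big((1+o(1)) \cdot k^{1-1/\ell}\big).
\]
To our knowledge this is the best bound to date. It exceeds the conjectured one by an exponential factor.

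Our main result confirms Li's conjecture for all odd cycles other than the triangle.

\begin{theorem}\label{thm:main}
    For every $\ell \ge 2$ there is some $\delta > 0$ such that, for all sufficiently large $k$,
    \[
        R_k(C_{2\ell+1}) \le e^{-\delta k/\log k} \cdot (k!)^{1/\ell}.
    \]
\end{theorem}

The exponent $1/\ell$ is the same as in \cite{ACJMR26}, and we do not know whether it can be lowered.

It is also natural to let $\ell$ grow with $k$. Here the bounds of \cite{ACJMR26,HYC26,MMPZ26} are all at least $(2\ell-1)^k$, whereas the lower bound $\ell \cdot 2^k + 1$ is linear in $\ell$. The first step towards Theorem~\ref{thm:main} is an estimate that holds for all values of the parameters and avoids this loss.

\begin{theorem}\label{thm:uniform}
    For $k, \ell \in \bN$,
    \[
        R_k(C_{2\ell+1}) \le 30 \ell k \cdot \prod_{i=1}^k \big(1 + i^{1/\ell}\big).
    \]
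\end{theorem}

It follows that $R_k(C_{2\ell+1}) = \ell \cdot (2+o(1))^k$ whenever $k$ and $\ell/\log k$ tend to infinity. For $\ell \ge k \log k$, the upper and lower bounds differ by a factor of only $\cO(k)$. Hegde, Lott, Petridis, and Ponagandla \cite{HLPP26} obtained a bound of a similar shape, $\prod_{i=1}^k (1 + 2i^{1/\ell})$, for the related arithmetic problem of finding a monochromatic solution to $x_1 + \dots + x_{\ell+1} = y_1 + \dots + y_\ell$.

\textbf{Notation.} In a graph, $N^j(z)$ consists of the vertices whose distance from $z$ equals $j$. A graph is \emph{$D$-orientable} if its edges can be oriented so that all out-degrees are at most $D$. Colours are elements of $[k] \coloneqq \{1, \dots, k\}$, a \emph{$c$-neighbour} is a neighbour along an edge of colour $c$, and logarithms are natural.

\section{Neighbourhoods with few edges}\label{sec:sparse}

In this section and the next, we fix $k, \ell, D \in \bN$ and a $k$-edge-colouring of $K_n$ with the following property.
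\begin{itemize}
    \item[$(*)$] If $G$ is a monochromatic subgraph, $z \in V(G)$, and $j \le \ell$, then $G[N^j(z)]$ is $D$-orientable.
\end{itemize}
We check in Section~\ref{sec:cycles} that $(*)$ holds with $D = 2\ell-1$ if there is no monochromatic $C_{2\ell+1}$. Call a set of vertices \emph{$c$-sparse} if the edges of colour $c$ inside it form a $D$-orientable graph.

We build on the method of \cite{ACJMR26}: vertices are weighted according to the number of colours they see, and a colour is removed from a slowly growing neighbourhood by deleting its boundary. We also use two later refinements. The weights are of factorial type, as in \cite{MMPZ26}, and we delete both adjacent layers instead of paying for the parity of the distance, as in \cite{HYC26}. Those papers pass to an independent subset of the neighbourhood, which costs a factor of at least $2\ell-1$ per colour. We keep the whole neighbourhood and set its few edges aside.

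A \emph{state} is a set $U \subseteq V(K_n)$ together with a \emph{list} $L(v) \subseteq [k]$ for each $v \in U$ such that, for every colour $c$, the set $U_c \coloneqq \{v \in U : c \in L(v)\}$ satisfies the following two conditions: no edge of colour $c$ joins $U_c$ to $U \setminus U_c$, and $U \setminus U_c$ is $c$-sparse. An edge of colour $c$ in $U$ is \emph{active} if it lies in $U_c$, and \emph{spare} otherwise. For example, $V(K_n)$ with all lists equal to $[k]$ is a state.

Deleting vertices from a state leaves a state. If $A \subseteq U_c$ is $c$-sparse, we may also \emph{clear $c$ on $A$}. This means that we delete all $c$-neighbours of $A$ that lie outside $A$, and remove $c$ from the lists of the vertices of $A$. The result is again a state, because no edge of colour $c$ joins $A$ to any other remaining vertex.

For $z \in U_c$, let $S_c^j(z)$ be the set of vertices whose distance from $z$, in the graph of colour $c$ on $U_c$, is at most $j$ and has the same parity as $j$. For $z \notin U_c$, put $S_c^j(z) \coloneqq \emptyset$. These sets have the following properties.
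\begin{enumerate}[(S1)]
    \item We have $v \in S_c^j(z)$ if and only if $z \in S_c^j(v)$.
    \item The sets $S_c^j(z)$ and $S_c^{j+1}(z)$ are disjoint, and their union contains all $c$-neighbours of $S_c^j(z)$ in $U$.
    \item If $j \le \ell$, then $S_c^j(z)$ is $c$-sparse. This follows from $(*)$, since no edge of colour $c$ joins two distinct layers of the same parity.
\end{enumerate}

\begin{lemma}\label{lem:size}
    If all lists of a state have size at most $m \le k$, then $\abs{U} \le e^2 (2Dk+1) \cdot \prod_{i=1}^m (1 + i^{1/\ell})$.
\end{lemma}

\begin{proof}
    Consider states together with an orientation of the spare edges in which every vertex has out-degree at most $D$ in each colour. Let $d^+(v) \le Dk$ be the total out-degree of $v$, put $\theta \coloneqq 1 + 1/(Dk)$, and give $v$ the weight
    \[
        w(v) \coloneqq \theta^{-d^+(v)} \cdot \prod_{i=1}^{\abs{L(v)}} \frac{1}{e^{1/k} (1 + i^{1/\ell})}.
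    \]
    If $\abs{L(v)} \le m$, then $w(v) \ge e^{-2} \prod_{i=1}^m (1+i^{1/\ell})^{-1}$. So it is enough to show that the total weight $w(U)$ never exceeds $2Dk+1$. Fix a state and an orientation that maximise $w(U)$.

    Let $z$ be a vertex with a shortest list, and write $d \coloneqq \abs{L(z)}$ and $\lambda \coloneqq 1 + d^{1/\ell}$. Every vertex has weight at most $1/\lambda$, so the out-neighbours of $z$ have total weight at most $Dk/\lambda$. Deleting $z$ would multiply the weight of each of its in-neighbours by $\theta$. By maximality, the in-neighbours therefore have total weight at most $w(z)/(\theta-1) \le Dk/\lambda$. All other vertices are joined to $z$ by active edges, and hence
    \begin{equation}\label{eq:centre}
        w(U) \le \frac{2Dk+1}{\lambda} + \sum_{c \in L(z)} w(S_c^1(z)).
    \end{equation}
    If $d = 0$ we are done, so let $d \ge 1$.

    For $c \in L(z)$ and $j \in [\ell]$, clear $c$ on $S_c^j(z)$ and orient the new spare edges with out-degrees at most $D$. Since $\theta^D \le e^{1/k}$, the weight of each vertex of $S_c^j(z)$ is multiplied by at least $\lambda$, and no other remaining vertex loses weight. By (S2) and maximality,
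    \[
        \lambda \cdot w(S_c^j(z)) \le w(S_c^j(z)) + w(S_c^{j+1}(z)).
    \]
    For $j < \ell$ we read this as $w(S_c^{j+1}(z)) \ge d^{1/\ell} w(S_c^j(z))$, and for $j = \ell$ we bound the right-hand side by $w(U)$. This yields $\lambda d^{1-1/\ell} w(S_c^1(z)) \le w(U)$. The sum in \eqref{eq:centre} is thus at most $d^{1/\ell} w(U)/\lambda = (1 - 1/\lambda) w(U)$, and so $w(U) \le 2Dk+1$.
\end{proof}

\section{States with many different lists}\label{sec:lists}

For fixed $\ell \ge 2$, Lemma~\ref{lem:size} is still too weak for Li's conjecture, by a factor of $\exp(\Theta(k^{1-1/\ell}))$. Its proof bounds a neighbourhood of colour $c$ by $U$, although this neighbourhood lies in $U_c$. This is wasteful unless most vertices have nearly the same list. To exploit this, we group the vertices by their lists and maximise a slightly concave function of the weights of the groups. If the lists vary, we gain from the observation above. If they do not, then clearing a colour on a small set creates new groups, and we gain from concavity.

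The \emph{classes} of a state are the sets $X_P \coloneqq \{v \in U : L(v) = P\}$ for $P \subseteq [k]$. Given $0 < \gamma \le 1/2$, let $f(i)$ be the maximum of
\[
    \Big(\sum_{P \subseteq [k]} \abs{X_P}^{1-\gamma}\Big)^{1/(1-\gamma)}
\]
over all states whose lists have size at most $i$. Note that $n \le f(k)$. The following recursion is the heart of the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:recursion}
    For all $\ell \ge 2$ and $D \in \bN$ there is some $\eps > 0$ such that the following holds for all sufficiently large $k$, with $\gamma \coloneqq \eps/\log k$ and $T \coloneqq \ceil{\sqrt{k}}$. If $k/2 \le i \le k$ and $\lambda \coloneqq e^{-3\gamma} \cdot i^{1/\ell}$, then
    \[
        f(i) \le \max\big\{e^{-k} \cdot (i!)^{1/\ell},\ k^{20} \cdot \lambda^T \cdot f(i-T)\big\}.
    \]
\end{lemma}

\begin{proof}
    We choose $\eps$ small in terms of $\ell$ and $D$, and then $k$ large. Implicit constants may depend on $\ell$ and $D$, but not on $\eps$. Note that $\lambda^\ell \le k$, that $\log \lambda = \Theta(\log k)$, and that $1/\lambda \le \gamma \le \eps$. Suppose that $f(i)$ exceeds both terms of the maximum.

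    Give the class $X_P$ the weight $W_P \coloneqq \lambda^{\min\{T,\, i - \abs{P}\}} \cdot \abs{X_P}$. Among all states whose lists have size at most $i$, fix one that maximises
    \[
        \Phi \coloneqq \sum_{P} W_P^{1-\gamma}.
    \]
    Then $\Phi \ge f(i)^{1-\gamma}$. Let $\mu$ be the probability measure on $U$ that is uniform on each class and satisfies $\mu(X_P) = W_P^{1-\gamma}/\Phi$.

    Call a vertex \emph{finished} if its list has size at most $i-T$. The finished vertices form a state, so they contribute at most $(\lambda^T f(i-T))^{1-\gamma} \le k^{-10} \Phi$ to $\Phi$. In other words, they have measure at most $k^{-10}$. Moreover, $\Phi \ge e^k$, and so every vertex $v$ satisfies $\mu(v) \le \lambda^T/\Phi \le k^{-10}$. As the spare edges form a $Dk$-orientable graph, two independent samples from $\mu$ form an active edge with probability $1 - \cO(k^{-9})$.

    Put $x_c \coloneqq \mu(U_c)$, so that $\sum_c x_c \le i$. For $v \in X_P$, $c \in P$, and $A \subseteq U$, define
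    \[
        r_c(v) \coloneqq \frac{W_{P \setminus \{c\}}}{W_P} \qquad \text{and} \qquad \alpha(A,v) \coloneqq \frac{\abs{A \cap X_P}}{\abs{X_P}}.
    \]
    Since $r_c(v)^{1-\gamma} = \mu(X_{P \setminus \{c\}})/\mu(X_P)$, we have
    \begin{equation}\label{eq:r}
        \sum_{v \in U_c} \mu(v) \cdot r_c(v)^{1-\gamma} \le 1 - x_c.
    \end{equation}
    We first record what the maximality of $\Phi$ says about the growth of neighbourhoods.

    \begin{claim}\label{cl:growth}
        For every colour $c$, every $z \in U$, and every $j \in [\ell]$, the set $A \coloneqq S_c^j(z)$ satisfies
        \[
            \mu(A) + \mu(S_c^{j+1}(z)) \ge (1-\gamma) \lambda \sum_{\substack{v \in A \\ v \text{ unfinished}}} \mu(v) \cdot \big(r_c(v) + \lambda \alpha(A,v)\big)^{-\gamma}.
        \]
    \end{claim}

    \begin{claimproof}
        Clear $c$ on $A$. If a class $X_P$ with $c \in P$ loses a proportion $\beta$ of its vertices, then $W_P^{1-\gamma}$ is multiplied by $(1-\beta)^{1-\gamma} \ge 1 - \beta$. By (S2), these classes reduce $\Phi$ by at most $(\mu(A) + \mu(S_c^{j+1}(z))) \Phi$ in total.

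        The remaining classes lose no vertices. Let $X_P$ be a class of unfinished vertices that meets $A$, let $v \in X_P$, and write $\alpha \coloneqq \alpha(A,v)$. The weight $W_{P \setminus \{c\}}$ grows by $\lambda \alpha W_P$. By concavity, its $(1-\gamma)$-th power grows by at least
        \[
            (1-\gamma) \lambda \alpha W_P \big(W_{P \setminus \{c\}} + \lambda \alpha W_P\big)^{-\gamma} = (1-\gamma) \lambda \cdot \mu(A \cap X_P) \Phi \cdot \big(r_c(v) + \lambda \alpha\big)^{-\gamma}.
        \]
        The claim follows because $\Phi$ cannot increase.
    \end{claimproof}

    For $j \in [\ell+1]$, normalise the sizes of the neighbourhoods by setting $t_c^j(z) \coloneqq \lambda^{\ell+1-j} \mu(S_c^j(z))$.

    \begin{claim}\label{cl:crude}
        For all $c$, $z$, and $j \in [\ell+1]$, we have $t_c^j(z) \le (1 + \cO(\eps)) x_c + \cO(k^{-9}) \le 2$.
    \end{claim}

    \begin{claimproof}
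        By \eqref{eq:r}, the vertices $v \in U_c$ with $r_c(v) > k^{20}$ have measure at most $k^{-10}$. All others satisfy $(r_c(v) + \lambda)^{-\gamma} \ge k^{-21\gamma} = e^{-21\eps}$. So, for $j \in [\ell]$, Claim~\ref{cl:growth} gives
        \[
            \mu(S_c^j(z)) + \mu(S_c^{j+1}(z)) \ge (1-\gamma) e^{-21\eps} \lambda \cdot \big(\mu(S_c^j(z)) - 2k^{-10}\big).
        \]
        Rearranging shows that $t_c^j(z) \le (1+\cO(\eps)) t_c^{j+1}(z) + \cO(k^{-9})$. It remains to note that $t_c^{\ell+1}(z) \le x_c$.
    \end{claimproof}

    We next average over all colours and centres. For $j \in [\ell+1]$, let $\nu_j$ be the measure on the triples $(c,z,v)$ with $v \in S_c^j(z)$ that gives such a triple the mass $\lambda^{\ell+1-j} \mu(z) \mu(v)/i$. Let $M_j$ be its total mass. By (S1) and Claim~\ref{cl:crude}, for fixed $v \in U$ and $c \in L(v)$,
    \begin{equation}\label{eq:marginal}
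        \nu_j(\{(c,z,v) : z \in S_c^j(v)\}) = \frac{t_c^j(v) \mu(v)}{i} \le \frac{2\mu(v)}{i}.
    \end{equation}
    In particular, $M_j \le 2$. Furthermore, $M_1$ is $\lambda^\ell/i = e^{-3\ell\gamma}$ times the probability of sampling an active edge. Hence
    \begin{equation}\label{eq:ends}
        M_1 \ge 1 - \cO(\gamma) \qquad \text{and} \qquad M_{\ell+1} \le \frac{1}{i} \sum_c x_c^2 \le 1.
    \end{equation}
    Our aim is to show that $M_{\ell+1}$ exceeds $M_1$ by a large multiple of $\gamma$. For this, we estimate the two quantities that appear in Claim~\ref{cl:growth}, viewed as functions of the triple $(c,z,v)$:
    \[
        r \coloneqq r_c(v) \qquad \text{and} \qquad a \coloneqq \lambda \alpha(S_c^j(z), v).
    \]

    \begin{claim}\label{cl:r}
        For every $j \in [\ell]$, we have $\int r^{1-\gamma} \, d\nu_j = \cO(\eps)$.
    \end{claim}

    \begin{claimproof}
        By \eqref{eq:marginal} and Claim~\ref{cl:crude}, we have $M_1 \le (1+\cO(\eps)) \sum_c x_c^2/i + \cO(k^{-9})$. Comparing this with \eqref{eq:ends} and using $\sum_c x_c \le i$, we obtain $\sum_c x_c(1-x_c) = \cO(\eps i)$. Now \eqref{eq:marginal}, Claim~\ref{cl:crude}, and \eqref{eq:r} give
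        \[
            \int r^{1-\gamma} \, d\nu_j \le \frac{1}{i} \sum_c \big(2x_c + \cO(k^{-9})\big)(1 - x_c) = \cO(\eps). \qedhere
        \]
    \end{claimproof}

    To control $a$, we use that a typical class is almost as large as Lemma~\ref{lem:size} permits. It therefore cannot be covered efficiently by sparse sets in many colours.

    \begin{claim}\label{cl:spread}
        For every non-empty class $X_P$ and every $c \in P$, let $A_{P,c}$ be a random $c$-sparse set. For $v \in X_P$, put $q_c(v) \coloneqq \bP(v \in A_{P,c})$. Then
        \[
            \sum_{v \in U} \mu(v) \sum_{c \in L(v)} \log\big(1 + \lambda q_c(v)\big) = \cO(k).
        \]
    \end{claim}

    \begin{claimproof}
        The classes with $\mu(X_P) < 4^{-k}$ have total measure at most $2^{-k}$, so they contribute at most $2^{-k} k \log(1+\lambda)$. Any other class satisfies
        \[
            \abs{X_P} \ge \lambda^{-T} (4^{-k} \Phi)^{1/(1-\gamma)} \ge \lambda^{-T} \cdot 16^{-k} \cdot e^{-k} (i!)^{1/\ell} \ge \lambda^i e^{-\cO(k)}.
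        \]
        Fix such a class, and sample the sets $A_{P,c}$ independently. For $J \subseteq P$, the set $Y_J \coloneqq X_P \cap \bigcap_{c \in J} A_{P,c}$ is $c$-sparse for every colour $c \notin P \setminus J$. It thus becomes a state if we give all its vertices the list $P \setminus J$. Since $1 + i^{1/\ell} \le 3\lambda$, Lemma~\ref{lem:size} shows that $\abs{Y_J} \le \lambda^{i - \abs{J}} e^{\cO(k)}$. Consequently,
        \[
            \frac{1}{\abs{X_P}} \sum_{v \in X_P} \prod_{c \in P} \big(1 + \lambda q_c(v)\big) = \frac{1}{\abs{X_P}} \sum_{J \subseteq P} \lambda^{\abs{J}} \cdot \bE\abs{Y_J} \le e^{\cO(k)}.
        \]
        By Jensen's inequality, the average of $\sum_{c \in P} \log(1 + \lambda q_c(v))$ over $v \in X_P$ is $\cO(k)$.
    \end{claimproof}

    \begin{claim}\label{cl:a}
        For every $j \in [\ell]$, we have $\int \log(1+a) \, d\nu_j = \cO(1)$. Moreover, $\nu_1(a > \eps) \to 0$ as $k \to \infty$.
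    \end{claim}

    \begin{claimproof}
        Fix $j \in [\ell]$. For a non-empty class $X_P$ and $c \in P$, let $Z = Z_{P,c}$ be a random vertex with
        \[
            \bP(Z = z) = \frac{1}{2} \lambda^{\ell+1-j} \mu(z) \cdot \frac{\abs{S_c^j(z) \cap X_P}}{\abs{X_P}}.
        \]
        By (S1), these probabilities add up to the average of $t_c^j(v)/2$ over $v \in X_P$, which is at most $1$. With the remaining probability, $Z$ is undefined and we take all its neighbourhoods to be empty. For $v \in X_P$, put $p_c(v) \coloneqq \bP(v \in S_c^j(Z))$. Then, for fixed $c$ and $v$,
        \begin{equation}\label{eq:mean}
            \sum_{z \in S_c^j(v)} a(c,z,v) \cdot \nu_j(c,z,v) = \frac{2\mu(v)}{i} \cdot \lambda p_c(v).
        \end{equation}
        By \eqref{eq:marginal}, these triples have mass at most $2\mu(v)/i$. Placing the missing mass at $a = 0$ and applying Jensen's inequality, we see that they contribute at most $(2\mu(v)/i) \log(1 + \lambda p_c(v))$ to $\int \log(1+a) \, d\nu_j$. The first assertion now follows from Claim~\ref{cl:spread} with $A_{P,c} \coloneqq S_c^j(Z)$.

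        For the second assertion, let $j = 1$ and $s \coloneqq \ceil{\sqrt{\lambda}}$, and take independent copies $Z_1, \dots, Z_s$ of $Z$. Define
        \[
            B \coloneqq \bigcup_{h=1}^s \Big(S_c^1(Z_h) \setminus \bigcup_{h' \ne h} \big(S_c^1(Z_{h'}) \cup S_c^2(Z_{h'})\big)\Big).
        \]
        The $s$ parts of this union are disjoint and $c$-sparse, and by (S2) no edge of colour $c$ joins two of them. So $B$ is $c$-sparse. Since $\ell \ge 2$, the sets $S_c^1(Z)$ and $S_c^2(Z)$ are $c$-sparse as well. Let $A_{P,c}$ be one of these three sets, chosen uniformly at random.

        Let $v \in X_P$ and $p' \coloneqq \bP(v \in S_c^1(Z) \cup S_c^2(Z))$. If $p' \ge 1/(2s)$, then $q_c(v) \ge p'/3 \ge 1/(6s)$. Otherwise, $\bP(v \in B) = s p_c(v) (1-p')^{s-1} \ge s p_c(v)/2$, and so $q_c(v) \ge s p_c(v)/6$. In both cases, $p_c(v) \ge \lambda^{-5/4}$ implies that $\lambda q_c(v) \ge \lambda^{1/4}/6$. By Claim~\ref{cl:spread} and \eqref{eq:marginal}, the triples with $p_c(v) \ge \lambda^{-5/4}$ therefore have $\nu_1$-mass $\cO(1/\log k)$. By \eqref{eq:mean}, the integral of $a$ over the other triples is at most $2\lambda^{-1/4}$, and Markov's inequality completes the proof.
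    \end{claimproof}

    We can now derive a contradiction. Multiplying the inequality of Claim~\ref{cl:growth} by $\lambda^{\ell-j} \mu(z)/i$ and summing over $c$ and $z$ gives, for every $j \in [\ell]$,
    \begin{equation}\label{eq:step}
        \frac{M_j}{\lambda} + M_{j+1} \ge (1-\gamma) \int_{v \text{ unfinished}} (r+a)^{-\gamma} \, d\nu_j.
    \end{equation}
    Let $E_j$ be the set of triples in the support of $\nu_j$ for which $v$ is unfinished and $r + a \le \sqrt{\eps}$. We have $y^{-\gamma} \ge 1 - \gamma \log y$ for all $y > 0$, and $\log(1+r) \le 2\log(1 + r^{1-\gamma}) \le 2r^{1-\gamma}$. Since $r + a \le (1+r)(1+a)$, it follows that
    \[
        (r+a)^{-\gamma} \ge 1 - 2\gamma r^{1-\gamma} - \gamma \log(1+a) + \frac{\gamma}{2} \log(1/\eps) \cdot \mathbf{1}_{E_j}.
    \]
    By \eqref{eq:marginal}, the triples in which $v$ is finished have mass at most $2k^{-10}$. So \eqref{eq:step} and Claims~\ref{cl:r} and~\ref{cl:a} yield
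    \[
        M_{j+1} \ge M_j - \cO(\gamma) + \frac{\gamma}{4} \log(1/\eps) \cdot \nu_j(E_j).
    \]
    Claim~\ref{cl:r} and Markov's inequality show that $\nu_1(r > \sqrt{\eps}/2) = \cO(\sqrt{\eps})$. Together with \eqref{eq:ends} and the second part of Claim~\ref{cl:a}, this gives $\nu_1(E_1) \ge 1/2$. Summing over $j \in [\ell]$ and using \eqref{eq:ends}, we conclude that
    \[
        1 \ge M_{\ell+1} \ge 1 - \cO(\gamma) + \frac{\gamma}{8} \log(1/\eps).
    \]
    As the implicit constant does not depend on $\eps$, this is false if $\eps$ is small enough.
\end{proof}

\section{Consequences for odd cycles}\label{sec:cycles}

To apply the two lemmas, we have to verify $(*)$. Erd\H{o}s, Faudree, Rousseau, and Schelp \cite{EFRS78} bounded the chromatic number of the layers $N^j(z)$, but we need to bound their density. This can be done with a standard argument on breadth-first search trees, in the spirit of Bondy and Simonovits \cite{BS74} and Verstra\"ete \cite{V00}. We include a proof.

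\begin{lemma}\label{lem:layers}
    If a graph $G$ does not contain $C_{2\ell+1}$, then $G[N^j(z)]$ is $(2\ell-1)$-orientable for all $z \in V(G)$ and $j \le \ell$.
\end{lemma}

\begin{proof}
    If every non-empty subgraph of $G[N^j(z)]$ has a vertex of degree at most $2\ell-1$, we can remove such vertices one at a time and orient the edges away from them. So suppose that $G[N^j(z)]$ has a connected subgraph $H$ with minimum degree at least $2\ell$.

    In a breadth-first search tree rooted at $z$, let $y$ be the last common ancestor of $V(H)$. Then $y \in N^{j-h}(z)$ for some $h \in [\ell]$. Label each vertex of $H$ by the child of $y$ from which it descends, and note that at least two labels occur. Put $m \coloneqq 2(\ell-h)+1 \le 2\ell-1$. The ends of every path of length $m$ in $H$ have the same label, since otherwise the tree path through $y$ would complete it to a cycle of length $m + 2h = 2\ell+1$.

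    Let $uvu'$ be a path in $H$. The minimum degree allows us to greedily find a path of length $m-1$ in $H$ that starts at $v$ and avoids $u$ and $u'$. Adding either $u$ or $u'$ turns it into a path of length $m$, so $u$ and $u'$ have the same label. Hence the ends of every path of even length in $H$ have the same label. Finally, every edge $uv$ of $H$ extends to a path $uv \dots x$ of length $m$. As $m-1$ is even, both $u$ and $v$ have the label of $x$. Since $H$ is connected, only one label occurs, a contradiction.
\end{proof}

Thus every colouring without a monochromatic $C_{2\ell+1}$ satisfies $(*)$ with $D = 2\ell-1$, and Theorem~\ref{thm:uniform} is immediate.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
    Take a $k$-edge-colouring of $K_n$ without a monochromatic $C_{2\ell+1}$, where $n = R_k(C_{2\ell+1}) - 1$. Applying Lemma~\ref{lem:size} to the state $V(K_n)$ with all lists equal to $[k]$ gives $n \le e^2 (4\ell k - 1) \prod_{i=1}^k (1+i^{1/\ell})$. The theorem follows since $4e^2 < 30$.
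\end{proof}

For Theorem~\ref{thm:main}, we iterate Lemma~\ref{lem:recursion} until at most half of the colours remain, and then use Lemma~\ref{lem:size}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Take a colouring as in the previous proof. Let $\eps$, $\gamma$, and $T$ be given by Lemma~\ref{lem:recursion} for $D = 2\ell-1$, and put $g(i) \coloneqq f(i)/(i!)^{1/\ell}$. For $k/2 \le i \le k$, we have
    \[
        i^T \le \Big(\frac{i}{i-T}\Big)^T \cdot \frac{i!}{(i-T)!} = \cO\Big(\frac{i!}{(i-T)!}\Big).
    \]
    So Lemma~\ref{lem:recursion} shows that either $g(i) \le e^{-k}$ or $g(i) \le \cO(k^{20}) \cdot e^{-3\gamma T} \cdot g(i-T)$. Let $m$ be the first term of the sequence $k, k-T, k-2T, \dots$ for which $g(m) \le e^{-k}$ or $m < k/2$. It is reached after at most $\sqrt{k}$ steps, and so
    \[
        g(k) \le e^{\cO(\sqrt{k} \log k)} \cdot e^{-3\gamma(k-m)} \cdot g(m).
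    \]
    If $g(m) \le e^{-k}$, then $g(k) \le e^{-k/2}$. Otherwise $m < k/2$. A state has at most $2^k$ classes, so concavity gives $\sum_P \abs{X_P}^{1-\gamma} \le 2^{\gamma k} \abs{U}^{1-\gamma}$. By Lemma~\ref{lem:size},
    \[
        g(m) \le 2^{\gamma k/(1-\gamma)} \cdot e^2 (2Dk+1) \prod_{i=1}^m \big(1 + i^{-1/\ell}\big) \le \exp\big(0.7 \gamma k + \cO(k^{1-1/\ell})\big),
    \]
    and hence $g(k) \le \exp(-0.8\gamma k + o(\gamma k))$. In both cases, $n + 1 \le f(k) + 1 \le e^{-\gamma k/2} \cdot (k!)^{1/\ell}$ for all sufficiently large $k$. This proves the theorem with $\delta \coloneqq \eps/2$.
\end{proof}

\end{document}
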